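\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\CAT}{CAT}

\begin{document}

\title[Polynomial and exponential lower relative divergence]
{A short proof that lower relative divergence can be any polynomial or exponential function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tran proved that every polynomial or exponential function is the lower relative divergence of a $\CAT(0)$ group with respect to an infinite cyclic subgroup. We give a short proof using right-angled Coxeter groups defined by binary trees and by the pentagon. One induction gives the lower bound in all cases, and explicit paths give the upper bounds. No earlier divergence estimate is used.
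\end{abstract}

\subjclass[2020]{20F65, 20F67, 20F55}
\maketitle

\section{Introduction}

The divergence of a group measures how long a path must be in order to go around a large ball. Gersten \cite{Ger} found a $\CAT(0)$ group with quadratic divergence, and Macura \cite{Mac} found $\CAT(0)$ groups with polynomial divergence of every degree. Tran \cite{Tran} replaced the ball by a neighborhood of a subgroup and obtained two invariants of a pair $(G,H)$, its upper and lower relative divergence. We are concerned with the second, written $div(G,H)$. Informally, it is the least length of a path that advances a distance comparable to $r$ along $H$ while keeping a distance comparable to $r$ from $H$. Section~\ref{definitions} contains the precise definition.

\subsection{Lower relative divergence}

We reprove the realization theorem announced in the abstract of \cite{Tran}.

\begin{thm}[Tran; Theorem 1.3 in arXiv:1406.4232]
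\label{main}
For every polynomial or exponential function $f$, some $\CAT(0)$ group $G$ has an infinite cyclic subgroup $H$ with $div(G,H)\sim f$.
\end{thm}

In our examples $G$ is a right-angled Coxeter group, and $H$ is generated by a product of two generators. For degree $d$, the defining graph consists of two binary trees with $d$ levels, whose leaves are all joined to two extra vertices. For the exponential function it is a pentagon.

All the lower bounds come from one estimate, Lemma~\ref{key}. Roughly, if two generators are far from the $4$--cycles of the defining graph, then a path between their walls that avoids the ball of radius $k(m+2)$ has at least $m^k$ vertices. Fixing $k$ gives the polynomial bound, and fixing $m$ gives the exponential bound. Apart from elementary geometry of $\HH^2$, the proof quotes only the \v{S}varc--Milnor lemma and the fact that right-angled Coxeter groups are $\CAT(0)$.

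\subsection{Earlier work}

For polynomial $f$, the proof in \cite{Tran} combines Macura's upper and lower estimates with a van Kampen diagram argument and a comparison between $div(G,H)$ and the divergence of an axis. For exponential $f$, it uses a separate theorem on relatively hyperbolic groups.

The strategy of cutting a path at consecutive walls and applying induction to the pieces is not new. Macura describes it in \cite[Section 5.1]{Mac}, but her hyperplanes separate only subcomplexes, so she has to run the induction over more general paths and corners. Dani and Thomas \cite{DT} shortened the argument by using the walls of right-angled Coxeter groups. Theirs is the closest work to ours, and our graphs are symmetric variants of theirs. Levcovitz \cite{Lev18,Lev22} developed the method in general using disk diagrams, and Lemma~\ref{key} is a close relative of his criterion on rank $n$ pairs. Consequences of these results for paths avoiding a subgroup or a periodic geodesic appear in \cite{TranMal,TranSQ} and \cite[Appendix A]{CCHR}. The recursion in our polynomial upper bound is of the kind familiar from \cite{Mac,DT} and from the theory of thick groups \cite{BD}, and the exponential upper bound is classical.

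The simplification has three sources. First, the hypothesis of our induction is just a distance in the defining graph, so there are no cases to distinguish and the pentagon needs no separate lower bound. Second, the lemma that drives the induction also gives the passage from balls to neighborhoods of $H$. Third, a retraction certifies that our explicit paths avoid $H$, so we never need to estimate the divergence of the whole group.

\subsection{Overview}

Section~\ref{prelim} contains the definitions and the facts about walls that we need, with proofs. In Section~\ref{bounds} we bound lower relative divergence from both sides. Theorem~\ref{main} is proved in Section~\ref{poly} for polynomials and in Section~\ref{expo} for exponential functions.

\section{Preliminaries}
\label{prelim}

This section fixes notation and proves two standard lemmas on walls.

\subsection{Lower relative divergence and equivalence}
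\label{definitions}

The following definitions are those of \cite{Tran}. Let $X$ be the Cayley graph of a group $G$ for a finite generating set $S$. We write $d_S$ for its metric, $\abs{g}$ for word length, and $\ell(\gamma)$ for the length of a path. For a subgroup $H$, let $\partial N_r(H)$ and $C_r(H)$ be the sets of points of $X$ at distance exactly $r$ and at least $r$ from $H$. Let $d_r$ be the induced length metric on $C_r(H)$.

\begin{defn}
For $\rho\in(0,1]$ and an integer $n\geq 2$, put
\[
\sigma^n_\rho(r)=\inf\bigl\{\,d_{\rho r}(x,y)\bigm| x,y\in\partial N_r(H),\ d_r(x,y)<\infty,\ d_S(x,y)\geq nr\,\bigr\},
\]
where $\inf\varnothing=\infty$. The family $\{\sigma^n_\rho\}$ is the \emph{lower relative divergence} $div(G,H)$.
\end{defn}

\begin{defn}
We write $f\preceq g$ if there are $A,B>0$ with $f(r)\leq g(Ar)+Br$ for all large $r$, and $f\sim g$ if $f\preceq g\preceq f$. We write $div(G,H)\sim f$ if there are $\lambda\in(0,1]$ and a positive integer $M$ with $\sigma^n_{\lambda\rho}\preceq f\preceq\sigma^{Mn}_\rho$ for all $n$ and $\rho$.
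\end{defn}

\begin{rem}
\label{reduction}
A nonnegative polynomial of degree $d\geq1$ is equivalent to $r^d$, a constant is equivalent to $r$, and $a^{br+c}\sim 2^r$ for $a>1$ and $b>0$. So it suffices to prove Theorem~\ref{main} for $f(r)=r^d$ with $d\geq1$ and for $f(r)=2^r$. We always take $\lambda=1$ and $M=3$.
\end{rem}

\subsection{Right-angled Coxeter groups}

From now on $\Gamma$ is a finite simplicial graph with vertex set $S$, and
\[
G=G_\Gamma=\langle\, S\mid v^2 \text{ for } v\in S,\ (uv)^2\text{ for adjacent } u,v\in S\,\rangle .
\]
This group acts properly and cocompactly on its Davis complex, which is $\CAT(0)$ \cite[Theorem 12.2.1]{Davis}. In $X$, the vertices $g$ and $gv$ are joined by one edge, labeled $v$. We write $L_v$ for the subgroup generated by the neighbors of $v$ in $\Gamma$. For an edge path $\gamma$, let $\#\gamma=\ell(\gamma)+1$ be its number of vertices, counted with repetition.

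For $T\subset S$, killing the generators outside $T$ defines a retraction from $G$ to the right-angled Coxeter group on $T$, and this retraction does not increase word length. Hence a shortest word for an element of $\langle T\rangle$ uses only letters of $T$. Also, two distinct nonadjacent generators generate an infinite dihedral group, and alternating words in them are shortest words in $G$.

\begin{defn}
The \emph{wall} of an edge $\{g,gv\}$ is the set of edges $\{gx,gxv\}$ with $x\in L_v$. Since $v$ commutes with $L_v$, the walls partition the edges of $X$.
\end{defn}

\begin{lem}
\label{wall}
Deleting the wall of $\{g,gv\}$ from $X$ leaves exactly two components, called its \emph{half-spaces}. One contains $gL_v$ and the other contains $gvL_v$.
\end{lem}

\begin{proof}
A relator traces either one edge twice, or a square whose opposite edges belong to the same wall. So every closed edge path crosses the wall an even number of times, and $g$ and $gv$ lie in different components. Each of the two cosets is connected by edges not labeled $v$, and any path from a vertex to $g$ reaches one of these cosets before it crosses the wall.
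\end{proof}

\begin{lem}
\label{chain}
Let $g_0,\dots,g_J$ be an edge path with labels $u_1,\dots,u_J$, where consecutive labels are distinct and nonadjacent. Let $U_j$ be the half-space containing $g_j$ of the wall $W_j$ of $\{g_{j-1},g_j\}$. Then:
\begin{enumerate}
\item $U_1\supset U_2\supset\dots\supset U_J$.
\item Every edge path that starts outside $U_1$ and ends in $U_J$ has disjoint subpaths $\gamma_1,\dots,\gamma_{J-1}$ such that $g_j^{-1}\gamma_j$ runs from $L_{u_j}$ to $L_{u_{j+1}}$.
\end{enumerate}
Here disjoint means that they occupy disjoint parts of the sequence of vertices.
\end{lem}

\begin{proof}
(1) The endpoints of the edges of $W_j$ are connected to $g_j$ by edges not labeled $u_{j+1}$, so they lie outside $U_{j+1}$. Thus the connected graph $U_{j+1}$ lies in one half-space of $W_j$. This half-space is $U_j$, because $g_{j+1}\in U_j$.

(2) Let $x_j$ be the first vertex of the path in $U_j$. The path reaches $x_j$ along an edge of $W_j$, so $x_j\in g_jL_{u_j}$ and the preceding vertex lies in $g_{j-1}L_{u_j}$. By (1), and since $u_j\neq u_{j+1}$, the vertex $x_j$ comes strictly before $x_{j+1}$. Let $\gamma_j$ run from $x_j$ to the vertex preceding $x_{j+1}$.
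\end{proof}

\section{Relative divergence of right-angled Coxeter groups with respect to cyclic subgroups}
\label{bounds}

In this section we prove the bounds common to all our examples. We assume that $\Gamma$ has no triangles, and we fix a set $Z\subset S$ that meets every $4$--cycle of $\Gamma$.

\begin{defn}
The \emph{height} of $v\in S$ is the distance in $\Gamma$ from $v$ to $Z$. It is infinite if $Z$ is empty.
\end{defn}

\begin{lem}
\label{key}
Let $k\geq0$ and $m\geq1$ be integers, and let $s,t\in S$ be distinct nonadjacent vertices of height greater than $k$. If $\gamma$ is an edge path between $L_t$ and $L_s$ whose vertices all have word length at least $k(m+2)$, then $\#\gamma\geq m^k$.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $k\geq1$, and let $\gamma$ run from $y\in L_t$ to $x\in L_s$. Take a shortest word $u_1\cdots u_J$ for $x$, so that $J\geq m+2$. Its letters are neighbors of $s$, so they have height greater than $k-1$. Consecutive letters are distinct, and they are nonadjacent because $\Gamma$ has no triangles. Put $g_j=u_1\cdots u_j$ and define $U_j$ as in Lemma~\ref{chain}. Then $x\in U_J\subset U_{m+2}$.

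We claim that $y\notin U_2$. Otherwise, since $e\notin U_1$ and $U_2\subset U_1$, a path from $e$ to $y$ labeled by neighbors of $t$ would cross both $W_1$ and $W_2$. Then $u_1$ and $u_2$ would be neighbors of $t$, and $s,u_1,t,u_2$ would be a $4$--cycle missing $Z$.

Lemma~\ref{chain}, applied to $g_1,\dots,g_{m+2}$, now gives $m$ disjoint subpaths $\gamma_2,\dots,\gamma_{m+1}$ of $\gamma$. The path $g_j^{-1}\gamma_j$ joins $L_{u_j}$ to $L_{u_{j+1}}$, and its vertices have word length at least $k(m+2)-j\geq(k-1)(m+2)$. By induction $\#\gamma_j\geq m^{k-1}$, so $\#\gamma\geq m^k$.
\end{proof}

We now fix distinct nonadjacent $s,t\in S$ and put $h=st$. The subgroup $H=\langle h\rangle$ is infinite cyclic, and $\abs{h^j}=2\abs{j}$. We write $div(G,H)=\{\sigma^n_\rho\}$.

\begin{prop}
\label{lower}
Let $k\geq0$ and $m\geq1$ be integers, and suppose that $s$ and $t$ have height greater than $k$. If $n\geq6$, $r\geq4$ and $k(m+2)\leq\rho r-1$, then $\sigma^n_\rho(r)\geq rm^k$.
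\end{prop}

\begin{proof}
Let $\gamma$ be a path of finite length in $C_{\rho r}(H)$ joining $x,y\in\partial N_r(H)$, where $d_S(x,y)\geq nr$. Extend it at both ends by geodesics of length $r$ to points $x',y'\in H$. The vertices visited, with immediate repetitions omitted, form an edge path $\gamma'$ from $x'$ to $y'$. All but at most $2(r+1)$ of its vertices come from $\gamma$.

The points $x'$ and $y'$ are also joined by a geodesic $g_0,\dots,g_J$ labeled alternately by $s$ and $t$, with $J\geq(n-2)r\geq4r$. Lemma~\ref{chain} gives $J-1$ disjoint subpaths $\gamma_j$ of $\gamma'$ such that $g_j^{-1}\gamma_j$ runs between $L_s$ and $L_t$. At least $J-1-2(r+1)\geq r+1$ of them lie in $\gamma$. Since $d_S(g_j,H)\leq1$, such a subpath stays at distance at least $\rho r-1$ from $g_j$, so $\#\gamma_j\geq m^k$ by Lemma~\ref{key}. Therefore $\ell(\gamma)\geq(r+1)m^k-1\geq rm^k$.
\end{proof}

For an upper bound it is enough to find one path and repeat it along $H$.

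\begin{prop}
\label{upper}
Let $r\geq1$ and $g\in G$. If $\alpha$ is a path in $C_r(H)$ from $g$ to $hg$, then for all $n$ and $\rho$
\[
\sigma^n_\rho(r)\leq(n+2)r\,\ell(\alpha)+2d_S(g,H).
\]
\end{prop}

\begin{proof}
Follow a shortest path from $g$ to $H$ until it meets $\partial N_r(H)$ at a point $x$, and call this segment $\beta$. Put $J=\lceil(n+2)r/2\rceil\leq(n+2)r$ and $y=h^Jx$. Then $y\in\partial N_r(H)$ and $d_S(x,y)\geq\abs{h^J}-2r\geq nr$. The reverse of $\beta$, followed by $\alpha,h\alpha,\dots,h^{J-1}\alpha$ and $h^J\beta$, joins $x$ to $y$ in $C_r(H)$. Hence $d_{\rho r}(x,y)\leq d_r(x,y)\leq J\ell(\alpha)+2d_S(g,H)$.
\end{proof}

\section{Relative divergence of groups defined by binary trees}
\label{poly}

In this section we realize $r^d$ for each $d\geq1$.

\begin{defn}
Take two complete binary trees with $d$ levels, and call their roots $s$ and $t$. The graph $\Gamma_d$ is obtained by joining every leaf to two new vertices $p$ and $q$ (see Figure~\ref{tree}). For $d=1$ the roots are the leaves, and $\Gamma_1$ is a $4$--cycle.
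\end{defn}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=.8cm,y=.7cm,dot/.style={circle,fill,inner sep=1.3pt}]
\node[dot,label=below:$p$] (p) at (2.5,-.5) {};
\node[dot,label=below:$q$] (q) at (6.5,-.5) {};
\foreach \i in {1,...,8} \draw (p)--(\i,1) node[dot]{}--(q);
\foreach \i in {1.5,3.5,5.5,7.5} \draw (\i-.5,1)--(\i,2) node[dot]{}--(\i+.5,1);
\draw (1.5,2)--(2.5,3) node[dot,label=above:$s$]{}--(3.5,2);
\draw (5.5,2)--(6.5,3) node[dot,label=above:$t$]{}--(7.5,2);
\end{tikzpicture}
\caption{The graph $\Gamma_3$.}
\label{tree}
\end{figure}

The graph $\Gamma_d$ is bipartite, and removing $Z=\{p,q\}$ leaves a forest. So Section~\ref{bounds} applies to $G=G_{\Gamma_d}$ and $H=\langle st\rangle$. The leaves have height $1$ and the roots have height $d$.

Let $\pi_k\colon G\to G$ be the retraction that kills the generators of height at least $k$. Since $\pi_{k-1}=\pi_{k-1}\circ\pi_k$, we have $\abs{\pi_k(g)}\geq\abs{\pi_{k-1}(g)}$.

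\begin{lem}
\label{path}
Let $z=pqp\cdots$ be the alternating word of length $R\geq1$. For each vertex $v$ of height $k\geq1$ there is an edge path $\alpha_v$ from $z$ to $vz$, of length at most $(5R)^{k-1}$, whose vertices $g$ all satisfy $\abs{\pi_k(g)}\geq R$.
\end{lem}

\begin{proof}
If $k=1$, then $v$ commutes with $z$, and we take the edge from $z$ to $zv=vz$.

If $k\geq2$, let $u$ and $u'$ be the children of $v$. Let $w_i=uu'u\cdots$ be the alternating word of length $i$, and put $w=w_R$. For $0\leq i<R$, one of $w_i\alpha_u$ and $w_i\alpha_{u'}$ joins $w_iz$ to $w_{i+1}z$. Since $\pi_{k-1}$ kills $w_i$, the vertices of this path satisfy $\abs{\pi_k(g)}\geq\abs{\pi_{k-1}(g)}\geq R$. Together these paths lead from $z$ to $wz$. Continue from $wz$ to $w$ by deleting the letters of $z$ one at a time. These last vertices are fixed by $\pi_k$, and they have word length at least $R$ because the retraction onto $\langle u,u'\rangle$ sends them to $w$.

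We have built a path $\beta$ from $z$ to $w$, of length at most $R(5R)^{k-2}+R$, along which $\abs{\pi_k(g)}\geq R$. The same inequality holds along $v\beta$, since $\pi_k$ kills $v$. Let $\alpha_v$ consist of $\beta$, the edge from $w$ to $wv=vw$, and the reverse of $v\beta$. Its length is at most $2R(5R)^{k-2}+2R+1\leq(5R)^{k-1}$.
\end{proof}

\begin{thm}
\label{polythm}
For $G=G_{\Gamma_d}$ and $H=\langle st\rangle$, we have $div(G,H)\sim r^d$.
\end{thm}

\begin{proof}
For $n\geq6$ and large $r$, Proposition~\ref{lower} applies with $k=d-1$ and $m=\lfloor\rho r/(2d)\rfloor$. It gives $\sigma^n_\rho(r)\geq r\lfloor\rho r/(2d)\rfloor^{d-1}$, so $r^d\preceq\sigma^n_\rho$.

For the other direction, let $r\geq1$ and apply Lemma~\ref{path} with $R=\lceil r\rceil$. The path $\alpha_s$ followed by $s\alpha_t$ joins $z$ to $stz$. Since $\pi_d$ kills $s$ and $t$, each of its vertices satisfies $d_S(g,H)\geq\abs{\pi_d(g)}\geq R$, so the path lies in $C_r(H)$. By Proposition~\ref{upper},
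\[
\sigma^n_\rho(r)\leq 2(n+2)r(5R)^{d-1}+2R .
\]
Thus $\sigma^n_\rho\preceq r^d$ for all $n$ and $\rho$.
\end{proof}

\section{Relative divergence of the pentagon group}
\label{expo}

It remains to realize the exponential function.

\begin{thm}
\label{expthm}
Let $\Gamma$ be a $5$--cycle with distinct nonadjacent vertices $s$ and $t$. For $G=G_\Gamma$ and $H=\langle st\rangle$, we have $div(G,H)\sim2^r$.
\end{thm}

\begin{proof}
The graph has no triangles or $4$--cycles, so we may take $Z=\varnothing$, and all heights are infinite. For $n\geq6$ and large $r$, Proposition~\ref{lower} with $m=2$ and $k=\lfloor(\rho r-1)/4\rfloor$ gives $\sigma^n_\rho(r)\geq 2^{\rho r/4}$. Thus $2^r\preceq\sigma^n_\rho$.

For the upper bound, recall that $G$ acts properly and cocompactly on $\HH^2$ as the group generated by the reflections in the sides of a right-angled pentagon \cite[Chapter 6]{Davis}. The element $h=st$ translates by some $\tau>0$ along the common perpendicular $\Lambda$ of the sides corresponding to $s$ and $t$. Fix $o\in\Lambda$. The orbit $Ho$ is at finite Hausdorff distance from $\Lambda$, and $g\mapsto go$ is a quasi-isometry by the \v{S}varc--Milnor lemma \cite[Proposition I.8.19]{BH}.

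Let $\xi$ be a point at distance $R>0$ from $\Lambda$. The curve from $\xi$ to $h\xi$ at constant distance $R$ from $\Lambda$ has length $\tau\cosh R$. Divide it into $J=\lceil\tau\cosh R\rceil$ arcs of length at most $1$. Choose orbit points $g_0o,\dots,g_Jo$ within a uniformly bounded distance of the division points, with $g_J=hg_0$. There is then a constant $K\geq1$, independent of $R$, such that
\[
d_S(g_i,g_{i+1})\leq K
\qquad\text{and}\qquad
R/K-K\leq d_S(g_i,H)\leq KR+K .
\]
Given $r\geq1$, take $R=K(r+2K)$, so that $d_S(g_i,H)\geq r+K$. Joining consecutive $g_i$ by geodesics gives a path in $C_r(H)$ from $g_0$ to $hg_0$ of length at most $KJ$. By Proposition~\ref{upper},
\[
\sigma^n_\rho(r)\leq(n+2)rK\lceil\tau\cosh R\rceil+2K(R+1).
\]
Since $R$ is linear in $r$, we get $\sigma^n_\rho\preceq2^r$ for all $n$ and $\rho$.
\end{proof}

Theorem~\ref{main} follows from Remark~\ref{reduction} and Theorems~\ref{polythm} and~\ref{expthm}.

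\end{document}
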